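\documentclass[10pt,oneside,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=magenta,citecolor=cyan,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\RT}{\mathbb{R}^{3}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\RR}{\mathcal{R}\otimes\mathcal{R}}
\newcommand{\En}{L^{\infty}_{t}L^{2}_{x}\cap L^{2}_{t}\dot H^{1}_{x}}

\begin{document}

\title[A short proof of the stability of the regular set]
{A short proof of the stability of the regular set for the Navier--Stokes equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
D'Ancona and Luc\`a proved that a suitable weak solution of the Navier--Stokes
equation is regular above a space-time paraboloid if its datum is close, in a
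weighted $L^{2}$ norm, to the datum of a possibly large strong solution.
We derive this theorem from one energy estimate with an explicit test function.
The estimate gives a pointwise regularity criterion, and it shows that the
aperture of the paraboloid grows at least like a negative power of the size of
the perturbation.
\end{abstract}

\section{Introduction and main results}

The velocity $u$ and the pressure $P_{u}$ of an incompressible fluid of unit
viscosity filling $\RT$ obey the system
\begin{equation}\label{NS}
\left\{
\begin{array}{rcl}
\partial_{t}u+(u\cdot\nabla)u-\Delta u&=&-\nabla P_{u}\\
\nabla\cdot u&=&0\\
u|_{t=0}&=&u_{0}
\end{array}\right.
\qquad\text{on }(0,\infty)\times\RT .
\end{equation}
Throughout, $\|\cdot\|_{p}$ is the $L^{p}(\RT)$ norm, integrals with no domain
are over $\RT$, and initial data are divergence free.

Every $u_{0}\in L^{2}$ generates a global weak solution \cite{Leray}. Global
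smooth solutions exist for data that are small in a critical space
\cite{Kato,KT}, and also for data that are close, in such a space, to the datum
of a given global strong solution; see \cite{PRST,GIP,ADT}. The norms in these
results are translation invariant. Caffarelli, Kohn and Nirenberg
\cite[Theorem~D]{CKN} assumed instead that $\||x-\bar x|^{-1/2}u_{0}\|_{2}$ is
small for one point $\bar x$, which permits large data far from $\bar x$. They
obtained regularity above a paraboloid with vertex $(0,\bar x)$. Their theorem
was refined in \cite{DL0,KMT,KMT2}, and a large time counterpart is proved in
\cite{BKT}. D'Ancona and Luc\`a \cite{DL} extended it to perturbations of large
solutions. This note gives a short proof of their result.

\begin{definition}
A point of $(0,\infty)\times\RT$ is \emph{regular} for $u$ if $u$ is essentially
bounded near it, and a set is regular if it consists of regular points. For
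$\alpha>0$ and $\bar x\in\RT$ we put
\[
\Pi_{\alpha,\bar x}:=\{(t,x)\ :\ |x-\bar x|^{2}<\alpha t\}.
\]
\end{definition}

\begin{definition}\label{Def:Ref}
Call $(r,q)$ \emph{admissible} if $2\le r<\infty$ and $2/r+3/q=1$. Given such a
couple, a \emph{reference solution of size $\K$} is a weak solution $w\in\En$ of
\eqref{NS}, with datum $w_{0}\in L^{2}$, for which
\begin{equation}\label{size}
\K:=\int_{0}^{\infty}\|w(t)\|_{q}^{r}\,dt<\infty .
\end{equation}
\end{definition}

In \cite{DL} it is also required that $w_{0}\in L^{2}(|x-x'|^{-1}dx)$ for some
$x'$. We shall not need this. Suitable weak solutions are defined in
Section~\ref{sec:prelim}.

\begin{theorem}[D'Ancona--Luc\`a {\cite[Theorem 1.2]{DL}}]\label{Main}
For each admissible $(r,q)$ there is $\delta_{0}>0$ with the following property.
Let $w$ be a reference solution of size $\K$ with datum $w_{0}$, and let
$u\in\En$ be any suitable weak solution with datum $u_{0}\in L^{2}$. If
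\begin{equation}\label{small}
\epsilon:=\||x-\bar x|^{-1/2}(u_{0}-w_{0})\|_{2}\le\delta_{0}e^{-\K/\delta_{0}},
\end{equation}
then $\Pi_{\delta_{0},\bar x}$ is regular for $u$.
\end{theorem}

We prove a stronger statement, which concerns one point at a time.

\begin{theorem}\label{Point}
For each admissible $(r,q)$ there is $\delta_{0}\in(0,\frac14]$ with the
following property. Let $w$ be a reference solution of size $\K$ with datum
$w_{0}$, and let $u\in\En$ be any suitable weak solution with datum
$u_{0}\in L^{2}$. A point $(t_{0},x_{0})$, $t_{0}>0$, is regular for $u$ whenever
\begin{equation}\label{smallE}
E(t_{0},x_{0}):=\int\frac{\sqrt{t_{0}}}{t_{0}+|x-x_{0}|^{2}}\,
|u_{0}-w_{0}|^{2}\,dx\le\delta_{0}e^{-\K/\delta_{0}} .
\end{equation}
\end{theorem}

The proof in \cite{DL}, the only earlier one we know for large $w$, follows
\cite{CKN} in moving a regularization of the weight $|x-\bar x|^{-1}$ along a
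ray. It splits time at a stopping time, estimates six terms in each of the two
regimes by the weighted interpolation inequalities of \cite{CKN84}, and restarts
the energy inequality with a test function that depends on the solution. A
separate weighted estimate is needed for $w$.

All of this is replaced here by testing the energy inequality for $u-w$ once,
against
\[
\Phi(t,x)=\frac{\sqrt{\tau-t}}{2(\tau-t)+|x-x_{0}|^{2}},
\qquad \tau\text{ slightly larger than }t_{0}.
\]
Apart from Sobolev's inequality, the proof quotes three classical results, all
of which are also used in \cite{DL}. They are the Caffarelli--Kohn--Nirenberg
criterion, the smoothness of solutions satisfying \eqref{size}, and Stein's
weighted bound for singular integrals.

Several ideas are borrowed. The energy inequality for the difference of a weak
and a strong solution goes back to \cite{Leray,Prodi,Serrin2}. Crispo and
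Maremonti \cite{CM} combined it with the fixed weight $|x-x_{0}|^{-1}$ and a
continuity argument to get regularity near $x_{0}$ for short times. Test
functions modelled on the backward heat kernel are due to Scheffer
\cite{Scheffer} and to \cite{CKN}. Our estimate of the flux is close to the one
of Fern\'andez-Dalgo and Lemari\'e-Rieusset \cite{FL}, who used the weight
$(1+|x|)^{-2}$ to construct weak solutions. What we add is the observation that
a weight with this decay, placed in Leray's backward similarity variables,
produces a damping term, and that the estimate then closes at all scales at once.

Section~\ref{sec:prelim} collects the quoted results, and
Section~\ref{sec:proof} proves the two theorems. In Section~\ref{sec:appl} we
check that the proof covers the infinite energy version
\cite[Theorem 4.1]{DL}, and we enlarge the paraboloid. Two standard facts are
verified in the Appendix. Statements of \cite{DL} are numbered as in its arXiv
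version.

\section{Set up and preliminaries}\label{sec:prelim}

\subsubsection*{Suitable solutions}
A \emph{suitable weak solution} with datum $u_{0}$ is a field $u$ with the
following properties. On every compact subset of $\RT$ it lies in
$L^{\infty}_{t}L^{2}_{x}$, its gradient lies in $L^{2}_{t}L^{2}_{x}$, and
$u(t)\to u_{0}$ weakly in $L^{2}$ as $t\to0^{+}$. It solves \eqref{NS} in
distributions with some $P_{u}\in L^{3/2}_{loc}$. Finally, for all $t>0$ and
$0\le\phi\in C^{\infty}_{c}(\mathbb{R}\times\RT)$,
\begin{multline}\label{LEI}
\int|u|^{2}\phi\,(t)+2\int_{0}^{t}\!\!\int|\nabla u|^{2}\phi
\le\int|u_{0}|^{2}\phi(0)\\
+\int_{0}^{t}\!\!\int\Big(|u|^{2}(\partial_{t}\phi+\Delta\phi)
+(|u|^{2}+2P_{u})\,u\cdot\nabla\phi\Big).
\end{multline}
For any weak solution in $\En$ the pressure may be taken to be
\begin{equation}\label{pressure}
P_{u}=\RR\cdot(u\otimes u):=\sum_{i,j}\mathcal{R}_{i}\mathcal{R}_{j}(u_{i}u_{j}),
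\end{equation}
where $\mathcal{R}_{j}$ are the Riesz transforms. If the solution is also
suitable, then $u(t)\to u_{0}$ in $L^{2}_{loc}$. See Lemma~\ref{Lem:standard}.

\subsubsection*{Regularity properties}
Let $Q^{*}_{\rho}(t_{0},x_{0}):=
(t_{0}-\frac78\rho^{2},\,t_{0}+\frac18\rho^{2})\times B(x_{0},\rho)$.

\begin{lemma}[{\cite[Proposition 2]{CKN}}]\label{Lem:CKN}
There is an absolute constant $\varepsilon^{*}>0$ such that $(t_{0},x_{0})$ is
regular for a suitable weak solution $u$ provided
\begin{equation}\label{CKNcond}
\limsup_{\rho\to0}\frac1\rho\iint_{Q^{*}_{\rho}(t_{0},x_{0})}|\nabla u|^{2}
<\varepsilon^{*}.
\end{equation}
\end{lemma}

\begin{lemma}[\cite{Prodi,Serrin2,Lad}; see {\cite[Sections 4 and 5]{Galdi}}]
\label{Lem:LPS}
A reference solution $w$ belongs to $C^{\infty}((0,\infty)\times\RT)$, and
$w(t)\to w_{0}$ in $L^{2}$ as $t\to0^{+}$.
\end{lemma}

\subsubsection*{Inequalities}
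From now on $C$ denotes constants depending at most on $(r,q)$. The inequalities
of H\"older and Sobolev give
\begin{equation}\label{GN}
\|f\|_{4}\le C\|f\|_{2}^{1/4}\|\nabla f\|_{2}^{3/4},
\qquad
\big\||w||f|\big\|_{2}\le C\|w\|_{q}\|f\|_{2}^{2/r}\|\nabla f\|_{2}^{1-2/r}.
\end{equation}
Stein \cite{Stein} proved that $\mathcal{R}_{i}\mathcal{R}_{j}$ is bounded on
$L^{p}(|x|^{\beta p}dx)$ for $1<p<\infty$ and $-3/p<\beta<3-3/p$. We use only
the following consequence (Lemma~\ref{Lem:Stein}). If
$\sigma=(\mu+|x-x_{0}|^{2})^{-1/2}$, then, uniformly in $\mu>0$ and $x_{0}$,
\begin{equation}\label{Stein}
\|\sigma^{2}\,\mathcal{R}_{i}\mathcal{R}_{j}f\|_{4/3}\le C\|\sigma^{2}f\|_{4/3},
\qquad f\in L^{2}.
\end{equation}

\section{Proof of Theorems \ref{Main} and \ref{Point}}\label{sec:proof}

\subsubsection*{Idea of the proof}
Let $v=u-w$. The weight $\Phi$ has parabolic degree $-1$. Hence the energy
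$\int\Phi|v|^{2}$ is scale invariant, and the corresponding dissipation
dominates the quantity in \eqref{CKNcond} for $v$. Moreover $\Phi$ satisfies a
\emph{strict} backward heat inequality, which adds the term
$(\tau-t)^{-1}\int\Phi|v|^{2}$ to the dissipation. With this term the
dissipation controls the whole gradient of $\sqrt\Phi\,v$, so the unweighted
inequalities \eqref{GN} suffice. The cubic terms are absorbed while the energy
is small, and the terms containing $w$ cost a factor $e^{C\K}$.

\subsection{First step: the perturbed energy inequality}

Put $v:=u-w$, $v_{0}:=u_{0}-w_{0}$ and $P:=P_{u}-P_{w}$. By
Section~\ref{sec:prelim},
\begin{equation}\label{vP}
P=\RR\cdot(v\otimes v+2\,v\otimes w),
\qquad
v(t)\to v_{0}\ \text{ in }L^{2}_{loc}\ \text{ as }t\to0^{+}.
\end{equation}
We claim that, in the sense of distributions on $(0,\infty)\times\RT$,
\begin{equation}\label{REI}
\begin{gathered}
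(\partial_{t}-\Delta)|v|^{2}+2|\nabla v|^{2}+\nabla\cdot J
\le2\,w\cdot(v\cdot\nabla)v,\\
J:=|v|^{2}(v+w)+2(P+v\cdot w)\,v .
\end{gathered}
\end{equation}
Let $Lh:=(\partial_{t}-\Delta)h+\nabla\cdot(hu)$, acting componentwise on vector
fields, and consider the symmetric bilinear form
$B(f,g):=L(f\cdot g)+2\,\nabla f:\nabla g$. When one of the two fields is
smooth, as $w$ is, the Leibniz rule gives $B(f,g)=f\cdot Lg+g\cdot Lf$. Since
$Lu=-\nabla P_{u}$ and $Lw=-\nabla P_{w}+(v\cdot\nabla)w$, we have
\begin{align*}
B(w,w)&=-2\nabla\cdot(P_{w}w)+2\,w\cdot(v\cdot\nabla)w,\\
B(u,w)&=-\nabla\cdot(P_{u}w+P_{w}u)+u\cdot(v\cdot\nabla)w,\\
B(u,u)&\le-2\nabla\cdot(P_{u}u),
\end{align*}
the last line being \eqref{LEI}. Therefore
$B(v,v)\le-2\nabla\cdot(Pv)-2\,v\cdot(v\cdot\nabla)w$. This is \eqref{REI},
because $v\cdot(v\cdot\nabla)w=\nabla\cdot((v\cdot w)v)-w\cdot(v\cdot\nabla)v$.

Note that
\begin{equation}\label{J}
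|J|\le3|v|\,(|v|^{2}+|v||w|+|P|).
\end{equation}
By \eqref{size} and \eqref{GN}, $|v||w|\in L^{2}_{t}L^{2}_{x}$ and
$|v|^{2}\in L^{4/3}_{t}L^{2}_{x}$, so that $P\in L^{1}(0,T;L^{2})$ for every
$T<\infty$. Thus $J$ and $w\cdot(v\cdot\nabla)v$ are integrable on
$(0,T)\times\RT$.

\subsection{Second step: the test function}

Fix $(t_{0},x_{0})$ and $0<\rho<\sqrt{t_{0}}$, and let $\tau:=t_{0}+\rho^{2}$.
For $0\le t<\tau$ define
\[
s:=\tau-t,\qquad
\sigma:=(2s+|x-x_{0}|^{2})^{-1/2},\qquad
\Phi:=\sqrt s\,\sigma^{2}.
\]
We have $\partial_{t}\sigma^{2}=2\sigma^{4}$ and
$\Delta\sigma^{2}=2\sigma^{4}-16s\sigma^{6}$, whence
\begin{equation}\label{W1}
\partial_{t}\Phi+\Delta\Phi
=\Big(-\frac1{2s}+4\sigma^{2}-16s\sigma^{4}\Big)\Phi
=-\frac{1+(1-8s\sigma^{2})^{2}}{4s}\,\Phi\le-\frac{\Phi}{4s}.
\end{equation}
Also
\begin{equation}\label{W2}
|\nabla\Phi|\le2\sigma\Phi,\qquad
\sigma\le s^{-1/2},\qquad
\|\sigma\|_{4}=Cs^{-1/8}.
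\end{equation}
Since $\frac78\rho^{2}<s<\frac{15}8\rho^{2}$ on $Q^{*}_{\rho}(t_{0},x_{0})$, and
$t_{0}<\tau<2t_{0}$,
\begin{equation}\label{W3}
\Phi\ge\frac1{6\rho}\ \text{ on }Q^{*}_{\rho}(t_{0},x_{0}),
\qquad
\Phi(0,x)\le\frac{2\sqrt{t_{0}}}{t_{0}+|x-x_{0}|^{2}}.
\end{equation}
Introduce
\[
a(t):=\int\Phi|v|^{2},\qquad
b(t):=\int\Phi\Big(|\nabla v|^{2}+\frac{|v|^{2}}{s}\Big).
\]
We test \eqref{REI} against $\eta(t)\chi(x/R)\Phi(t,x)$, where
$0\le\eta\in C^{\infty}_{c}(0,\tau)$ and $0\le\chi\in C^{\infty}_{c}(\RT)$
equals $1$ near the origin. As $\Phi$ and its derivatives are bounded on
$\operatorname{supp}\eta\times\RT$, dominated convergence lets us send
$R\to\infty$. Using \eqref{W1} we obtain, in distributions on $(0,\tau)$,
\begin{equation}\label{ODE0}
a'+\tfrac14\,b\le N:=\int|J||\nabla\Phi|+2\int\Phi|w||v||\nabla v| .
\end{equation}

\subsection{Third step: the nonlinear terms}

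Let $V:=\sqrt\Phi\,|v|=s^{1/4}\sigma|v|$. From \eqref{W2} we get
$|\nabla V|\le\sqrt\Phi\,(|\nabla v|+s^{-1/2}|v|)$. So $\|V\|_{2}^{2}=a\le sb$
and $\|\nabla V\|_{2}^{2}\le2b$, and \eqref{GN} gives
\begin{equation}\label{V}
\|V\|_{4}\le Cs^{1/8}\sqrt b,\qquad
\|wV\|_{2}\le C\|w\|_{q}\,a^{1/r}b^{1/2-1/r}.
\end{equation}
The last term of $N$ is at most $2\sqrt b\,\|wV\|_{2}$. For the first term we
use \eqref{J} and H\"older's inequality, and we remove the pressure by
\eqref{vP} and \eqref{Stein}:
\begin{align*}
\int|J||\nabla\Phi|
&\le6\int s^{1/4}\sigma^{2}\big(|v|^{2}+|v||w|+|P|\big)V\\
&\le C\,\big\|s^{-1/4}V^{2}+\sigma|w|V\big\|_{4/3}\,\|V\|_{4}\\
&\le C\big(s^{-1/4}\|V\|_{2}\|V\|_{4}+\|\sigma\|_{4}\|wV\|_{2}\big)\|V\|_{4}\\
&\le C\sqrt a\,b+C\sqrt b\,\|wV\|_{2}.
\end{align*}
All powers of $s$ have cancelled, by \eqref{W2} and \eqref{V}. The second
inequality in \eqref{V} now gives
$N\le C\sqrt a\,b+C(\|w\|_{q}^{r}\,a)^{1/r}b^{1-1/r}$. By Young's inequality,
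\eqref{ODE0} becomes
\begin{equation}\label{ODE}
a'+\tfrac18\,b\le Z\sqrt a\,b+Z\|w\|_{q}^{r}\,a,
\end{equation}
with a constant $Z\ge1$ that depends only on $(r,q)$.

\subsection{Conclusion of the proof}

Choose $\delta_{0}:=\min\{(32Z)^{-2},\,\varepsilon^{*}/200\}$ and assume
\eqref{smallE}. By \eqref{W3}, the number $a(0):=\int\Phi(0)|v_{0}|^{2}$
satisfies
\begin{equation}\label{a0}
a(0)\,e^{Z\K}\le2E(t_{0},x_{0})\,e^{\K/\delta_{0}}\le2\delta_{0}<(16Z)^{-2}.
\end{equation}
Moreover $a(t)\to a(0)$ as $t\to0^{+}$, by \eqref{vP}, the bound on
$\|v(t)\|_{2}$ and the decay of $\Phi$. Since $a$ may be discontinuous, we work
with the locally absolutely continuous function
\[
Y(t):=a(0)+\int_{0}^{t}\Big(\big(Z\sqrt a-\tfrac1{16}\big)b
+Z\|w\|_{q}^{r}\,a\Big),\qquad0\le t<\tau .
\]
Integration of \eqref{ODE} gives
\begin{equation}\label{aY}
a(t)+\frac1{16}\int_{0}^{t}b\le Y(t)\qquad\text{for almost every }t\in(0,\tau).
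\end{equation}
On any interval $[0,t_{1}]$ where $Y\le(16Z)^{-2}$ we therefore have
$Y'\le Z\|w\|_{q}^{r}\,Y$, and so $Y\le a(0)e^{Z\K}\le2\delta_{0}$. In view of
\eqref{a0}, $Y$ can never reach the level $(16Z)^{-2}$. Hence $Y\le2\delta_{0}$
on $[0,\tau)$, and \eqref{W3}, \eqref{aY} yield
\[
\frac1\rho\iint_{Q^{*}_{\rho}(t_{0},x_{0})}|\nabla v|^{2}
\le6\int_{0}^{\tau}b\le192\,\delta_{0}<\varepsilon^{*}
\qquad\text{for all }0<\rho<\sqrt{t_{0}} .
\]
The same quantity for $w$ is $O(\rho^{4})$, because $\nabla w$ is bounded near
$(t_{0},x_{0})$. Thus $u=v+w$ satisfies \eqref{CKNcond}, and
Theorem~\ref{Point} follows from Lemma~\ref{Lem:CKN}.

To deduce Theorem~\ref{Main}, observe that
\[
\frac{\sqrt{t_{0}}\,|x-\bar x|}{t_{0}+|x-x_{0}|^{2}}
\le\frac{\sqrt{t_{0}}\,(|x-x_{0}|+|x_{0}-\bar x|)}{t_{0}+|x-x_{0}|^{2}}
\le\frac12+\frac{|x_{0}-\bar x|}{\sqrt{t_{0}}},
\]
and consequently
\begin{equation}\label{Eeps}
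E(t_{0},x_{0})\le\big(\tfrac12+\sqrt\alpha\big)\,\epsilon^{2}
\qquad\text{for }(t_{0},x_{0})\in\Pi_{\alpha,\bar x}.
\end{equation}
Take $\alpha=\delta_{0}\le\frac14$. Under \eqref{small} we get
$E\le\epsilon^{2}\le\epsilon\le\delta_{0}e^{-\K/\delta_{0}}$ at every point of
$\Pi_{\delta_{0},\bar x}$, and Theorem~\ref{Point} applies. \qed

\section{Applications}\label{sec:appl}

\subsection{Reference solutions with unbounded energy}

In order to perturb two dimensional flows and Beltrami fields,
\cite[Theorem 4.1]{DL} allows $w$ to have infinite energy and takes the
perturbed energy inequality as a hypothesis. The next statement contains that
theorem.

\begin{proposition}\label{Prop:gen}
Let $u,w$ be suitable weak solutions with data $u_{0},w_{0}\in L^{2}_{loc}$ and
$v_{0}:=u_{0}-w_{0}\in L^{2}$. Suppose that $w$ satisfies \eqref{size}, and that
it satisfies \eqref{CKNcond} at every point. Suppose that $v:=u-w\in\En$ solves
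\begin{equation}\label{pert}
\partial_{t}v-\Delta v+(v\cdot\nabla)v+(v\cdot\nabla)w+(w\cdot\nabla)v=-\nabla P
\end{equation}
with $P\in L^{1}(0,T;L^{2})$ for all $T$, and that \eqref{REI} holds in
integrated form from the initial value $v_{0}$, as in \eqref{LEI}. Then
\eqref{smallE} implies that $(t_{0},x_{0})$ is regular for $u$, and
\eqref{small} implies that $\Pi_{\delta_{0},\bar x}$ is regular for $u$.
\end{proposition}

In \cite{DL} the pressure is assumed to be
$\mathcal{T}\cdot(v\otimes v+2\,v\otimes w)$ for a matrix $\mathcal{T}$ of
operators that are bounded, in particular, on $L^{2}$. By \eqref{GN} such a
pressure lies in $L^{1}(0,T;L^{2})$.

\begin{proof}
Besides \eqref{size}, \eqref{REI} and the energy bound on $v$,
Section~\ref{sec:proof} used only \eqref{vP} and the local boundedness of
$\nabla w$. The divergence of \eqref{pert} shows that
$P-\RR\cdot(v\otimes v+2\,v\otimes w)$ is harmonic in $x$. It lies in
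$L^{1}(0,T;L^{2})$, so it vanishes. The convergence in \eqref{vP} follows from
the integrated inequality as in Lemma~\ref{Lem:standard}. Finally, $w$ is
locally bounded by Lemma~\ref{Lem:CKN}, and a locally bounded weak solution with
locally finite energy has locally bounded space derivatives \cite{Serrin1}.
\end{proof}

\subsection{The size of the regular set}

Theorem~\ref{Point} and \eqref{Eeps} give at once the following.

\begin{proposition}\label{Prop:size}
For $u$, $w$ as in Theorem~\ref{Point} and $\epsilon$ defined as in
\eqref{small}, the set $\Pi_{\alpha,\bar x}$ is regular whenever
$(\frac12+\sqrt\alpha)\,\epsilon^{2}\le\delta_{0}e^{-\K/\delta_{0}}$.
\end{proposition}

So for every $\K$ one can take $\alpha$ of order $\epsilon^{-4}$ as
$\epsilon\to0$. In \cite[Theorem 6.1]{DL} the aperture is of order
$|\log\epsilon|^{1/2}$, and $\K$ has to be small. For $w=0$ the order
$\epsilon^{-4}$ is due to Kang, Miura and Tsai \cite{KMT}, who treat the wider
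class of local energy solutions by a different method.

\section{Appendix}

\begin{lemma}\label{Lem:standard}
Let $u\in\En$ be a weak solution of \eqref{NS}. Then \eqref{pressure} holds up
to a function of $t$, which affects neither \eqref{NS} nor \eqref{LEI}. If $u$
is suitable, then $u(t)\to u_{0}$ in $L^{2}_{loc}$ as $t\to0^{+}$.
\end{lemma}

\begin{proof}
The divergence of \eqref{NS} shows that $H:=P_{u}-\RR\cdot(u\otimes u)$ is
harmonic in $x$. By \eqref{GN}, $u\otimes u\in L^{1}(0,T;L^{2})$. Hence, for
$\eta\in C^{\infty}_{c}(0,\infty)$, the equation places the harmonic field
$\int_{0}^{\infty}\eta\nabla H\,dt$ in $H^{-1}(\RT)$, so this field is zero.
Thus $H=H(t)$, and $H$ drops out of \eqref{LEI} since $\nabla\cdot u=0$.

With $H=0$, the space-time integrands in \eqref{LEI} are integrable up to $t=0$.
It follows that $\limsup_{t\to0^{+}}\int|u(t)|^{2}\phi\le\int|u_{0}|^{2}\phi$
for $0\le\phi\in C^{\infty}_{c}(\RT)$. Together with weak convergence, this
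gives convergence in $L^{2}_{loc}$.
\end{proof}

\begin{lemma}[cf.\ {\cite[Lemma 7.2]{CKN}}]\label{Lem:Stein}
Inequality \eqref{Stein} holds with an absolute constant.
\end{lemma}

\begin{proof}
By translation and scaling we may take $x_{0}=0$ and $\mu=1$. Then
$\sigma^{2}\le\min\{1,|x|^{-2}\}\le2\sigma^{2}$. Write $f=f_{1}+f_{2}$, where
$f_{1}$ is the restriction of $f$ to the unit ball. Stein's theorem with
$p=4/3$ and $\beta=0,-2$ gives
\begin{align*}
\|\sigma^{2}\mathcal{R}_{i}\mathcal{R}_{j}f\|_{4/3}
&\le\|\mathcal{R}_{i}\mathcal{R}_{j}f_{1}\|_{4/3}
+\||x|^{-2}\mathcal{R}_{i}\mathcal{R}_{j}f_{2}\|_{4/3}\\
&\le C\|f_{1}\|_{4/3}+C\||x|^{-2}f_{2}\|_{4/3}
\le C\|\sigma^{2}f\|_{4/3}.\qedhere
\end{align*}
\end{proof}

\end{document}
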